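\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{\Large Spacings and Global Rates of Convergence for R\'enyi Divergence Estimators of Univariate $s$-Concave Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The R\'enyi divergence estimator of Koenker and Mizera extends the log-concave maximum likelihood estimator to heavy-tailed $s$-concave densities through a convex program. Its global rate of convergence was left open by Han and Wellner. We determine this rate on the real line. The worst-case Hellinger error over the $s$-concave class is of order $n^{-2/5}$ for $s\ge-3/8$, $n^{-(1+2s)/(1+s)}$ for $-1/2<s<-3/8$, and $1/\log n$ for $s=-1/2$. For $-1<s<-1/2$ the estimator can be inconsistent. The rate $n^{-2/5}$ is restored whenever the fitted index is smaller than the true one. In particular, the single estimator with $s=-1$ attains the minimax rate on every class with index greater than $-1$. We also show that the fitted distribution function is root-$n$ consistent for $s>-1/3$, which covers the log-concave maximum likelihood estimator at every log-concave density. The proofs express the estimator as a concave regression of the sample spacings, and reduce its stochastic error to a function of uniform spacings and a remainder that telescopes.
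\end{abstract}

\section{Introduction}

Log-concavity allows a density to be estimated without a bandwidth, but it forces exponentially decaying tails, which is too restrictive for many data on incomes, losses and lifetimes. The classes of $s$-concave densities relax this requirement. For $s<0$, a density $f$ is $s$-concave if $f^s$ is convex, where $0^s=\infty$; it is $0$-concave if it is log-concave. The class $\F_s$ of $s$-concave densities on $\mathbb R$ grows as $s$ decreases. The Student and Pareto densities with tail index $\alpha$ belong to $\F_s$ exactly when $s\le-1/(1+\alpha)$.

Maximum likelihood estimation over these classes has been studied in detail. \citet{DR09} developed the basic theory for $s=0$, and \citet{KS16} showed that the log-concave maximum likelihood estimator (MLE) attains the minimax Hellinger rate $n^{-2/5}$. For $-1<s<0$, consistency of the MLE is due to \citet{SW10} and the rate $n^{-2/5}$ to \citet{DW16}. Estimators based on tests or minimum distances are also available for univariate shape constraints \citep{BHM22,CL26}.

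When $s<0$, maximizing the likelihood is no longer a convex problem. \citet{KM10} therefore replaced the likelihood by a R\'enyi divergence matched to the constraint. Their estimator solves a convex program and coincides with the MLE at $s=0$. They gave particular attention to $s=-1/2$, which admits the Cauchy density, and later considered $s\le-1$ \citep{KM18}. \citet{HW16} proved consistency and derived pointwise limit distributions for $s>-1/2$ in the univariate case. They left open the global rate of convergence, its uniformity over the class, and adaptation to an unknown index. To our knowledge, no global rate has been established for this estimator at any $s<0$. The usual entropy argument starts from a likelihood inequality, which is not available here.

A related question concerns the fitted distribution function. For decreasing densities, the lemma of \citet{M70} gives root-$n$ consistency in the supremum norm, and \citet{DRW07} proved a version for the least squares estimator of a convex density. For the log-concave MLE, \citet{DR09} treated compact subintervals under smoothness and curvature conditions, and \citet{KGS18} proved a Marshall-type inequality when the true density is an exponential function times a concave function. We are not aware of a root-$n$ bound covering all log-concave densities.

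In this article, we answer these questions on the real line. The worst-case Hellinger error of the R\'enyi divergence estimator over $\F_s$ is as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Index & Heaviest tail index in $\F_s$ & Rate in probability\\ \hline
$-3/8\le s\le0$ & $\alpha\ge5/3$ & $n^{-2/5}$\\
$-1/2<s<-3/8$ & $1<\alpha<5/3$ & $n^{-(1+2s)/(1+s)}$\\
$s=-1/2$ & $\alpha=1$ & $1/\log n$\\
$-1<s<-1/2$ & $\alpha<1$ & not consistent\\ \hline
\end{tabular}
\end{center}
Thus the estimator shares the rate of the MLE if and only if $s\ge-3/8$. The loss disappears if one fits any smaller index in $[-1,0]$, and the choice $s=-1$ serves all the classes at once.

Our approach builds on \citet{CLTY22}, who test a shape constraint by comparing its MLE with a histogram formed from blocks of spacings. They use the probability integral transform to isolate a term depending only on uniform spacings, and they bound the remainder by telescoping, so that monotonicity takes the place of smoothness. We use the same two steps for estimation. The R\'enyi divergence estimator turns out to be a concave regression of the spacings. After grouping them into blocks whose size varies with the rank, its squared error is bounded by a distribution-free term, a telescoping remainder, and a term measuring how far errors travel from the tails. The last term is controlled by a weighted Marshall inequality.

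Section~\ref{sec:main} gives the main results and the decomposition. Section~\ref{sec:marshall} presents the weighted Marshall inequality, and Section~\ref{sec:disc} contains concluding remarks. The proofs are in the appendix.

\section{R\'enyi divergence estimators and main results}\label{sec:main}

\subsection{Definition and main results}

Let $Z_1<\dots<Z_n$ be the order statistics of a random sample from a density $f_0$ with distribution function $F_0$. For $-1\le s\le0$, let
\[
\psi(y):=e^{-y}\quad(s=0),\qquad \psi(y):=\frac{|s|}{1+s}\,y^{1+1/s}\quad(-1<s<0),\qquad \psi(y):=-\log y\quad(s=-1).
\]
Let $\hat g$ minimize
\begin{equation}\label{eq:crit}
\frac1n\sum_{i=1}^n g(Z_i)+\int_{Z_1}^{Z_n}\psi(g(x))\,dx
\end{equation}
over convex functions $g$ on $[Z_1,Z_n]$, with $g\ge0$ if $s<0$. The R\'enyi divergence estimator with index $s$ is $\hat f_n:=-\psi'(\hat g)$ on $[Z_1,Z_n]$ and zero elsewhere. Hence $\hat f_n=\hat g^{1/s}$ for $s<0$. The estimator is affine equivariant, and we write $\hat F_n$ for its distribution function.

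Let $h^2(f,g):=\frac12\int(\sqrt f-\sqrt g)^2$. We say that $Y_n=O_p(a_n)$ uniformly over a class if $\lim_{K\to\infty}\limsup_n\sup_{f_0}\PP(|Y_n|>Ka_n)=0$, with the supremum taken over that class. Define
\[
\rho_n:=\begin{cases}n^{-(1+2s)/(1+s)},&-1/2<s\le0,\\ 1/\log n,&s=-1/2,\\ 1,&-1<s<-1/2.\end{cases}
\]

\begin{theorem}[Global rates]\label{thm:upper}
Let $-1/2\le s\le0$. Uniformly over $f_0\in\F_s$,
\[
h(\hat f_n,f_0)=O_p(n^{-2/5}+\rho_n).
\]
If $s\ne-1/3$, then also $\|\hat F_n-F_0\|_\infty=O_p(n^{-1/2}+\rho_n)$ uniformly over $f_0\in\F_s$.
\end{theorem}

The exponent $2/5$ is minimax optimal already for the subclass $\F_0$, for which the Hellinger bound is known \citep{KS16}. The next theorem shows that $\rho_n$ cannot be reduced, even at a fixed density.

\begin{theorem}[Sharpness]\label{thm:lower}
\begin{enumerate}
\item[(i)] Let $-1<s<-1/3$ and let $f_0(x)\propto x^{1/s}I(x\ge1)$, which belongs to $\F_s$. For some $c>0$,
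\[
\liminf_{n\to\infty}\PP\big(h(\hat f_n,f_0)\ge c\rho_n,\ \|\hat F_n-F_0\|_\infty\ge c\rho_n\big)>0.
\]
\item[(ii)] Let $s=-1/2$ and let $f_0$ be a Cauchy density. For some $c>0$,
\[
\liminf_{n\to\infty}\PP\big(h(\hat f_n,f_0)\ge c(\log n)^{-5/4}\big)>0.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Adaptation]\label{thm:adapt}
Let $-1\le s<s_0\le0$. The estimator with index $s$ satisfies, uniformly over $f_0\in\F_{s_0}$,
\[
h(\hat f_n,f_0)=O_p(n^{-2/5}),\qquad \|\hat F_n-F_0\|_\infty=O_p(n^{-1/2}).
\]
In particular, the estimator with $s=-1$ attains these rates on $\F_{s_0}$ for every $s_0\in(-1,0]$.
\end{theorem}

\begin{remark}
For $-1/2<s<-1/3$, $\rho_n=n^{-(1-1/\alpha)}$ is the rate of the sample mean under the heaviest tail in $\F_s$. Between consecutive knots, the estimator matches the mean of the data. If $f_0^s$ is affine in the tail, one extreme observation can therefore change the fit far into the bulk. If $f_0\in\F_{s_0}$ with $s_0>s$, the fit has enough knots to contain this effect.
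\end{remark}

\subsection{Representation through spacings}

For a density $f$ with quantile function $Q$, let $q:=Q'=1/(f\circ Q)$ be its quantile density. Put
\[
\Psi(y):=\int_y^1x^{-2-s}\,dx .
\]
The derivative of $\Psi(q)$ at $u$ is the derivative of $f^s/s$ (of $\log f$ if $s=0$) at $Q(u)$. Hence $f\in\F_s$ if and only if $\Psi(q)$ is concave, and the two functions have corresponding affine pieces; see \citet{B96,B07}. With $r:=1/(1+s)$, the condition says that $q^{-1/r}$ is concave when $s>-1$, and that $\log q$ is convex when $s=-1$.

Let $\hat Q$ and $\hat q$ correspond to $\hat f_n$. Let $Q_n(u):=Z_{\lceil nu\rceil}$ on $(0,1]$, extended as a constant on either side, and define
\[
H(u):=\int_0^u(\hat Q-Q_n).
\]
The \emph{knots} are $0$, $1$ and the points at which $\Psi(\hat q)$ changes slope.

\begin{lemma}\label{lem:rep}
The estimator exists and is unique. It is an $s$-concave density that is positive on $[Z_1,Z_n]$, and $\Psi(\hat q)$ is piecewise affine. Moreover:
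\begin{enumerate}
\item[(a)] $H\ge0$. At each knot $a$, $H(a)=0$, $\hat Q(a)$ is an observation, and $Q_n(a-)\le\hat Q(a)\le Q_n(a+)$. No knot lies in $(0,1/n)\cup(1-1/n,1)$.
\item[(b)] If $\Phi'=-\Psi^{-1}$, then $\Psi(\hat q)$ minimizes
\[
\int_0^1\Phi(G(u))\,du+\sum_{i=1}^{n-1}G(i/n)\,(Z_{i+1}-Z_i)
\]
over Lipschitz concave functions $G$ with values in the range of $\Psi$.
\end{enumerate}
\end{lemma}

Part (a) is the quantile form of the characterizations in \citet{DR09} and \citet{HW16}. By part (b), the data enter linearly through the spacings.

\subsection{Decomposition of the error}\label{sec:dec}

From now on, $-1\le s\le s_0\le0$, $s_0>-1$, $f_0\in\F_{s_0}$ and $r_0:=1/(1+s_0)$. Let $f_*\in\F_{s_0}$ be $f_0$ conditioned on $[Z_1,Z_n]$, with distribution function $F_*$, quantile function $Q_*$ and quantile density $q_*$. Set
\[
U_i:=F_0(Z_i),\qquad V_i:=\frac{U_i-U_1}{U_n-U_1},\qquad V(u):=V_{\lceil nu\rceil},\quad V(0):=0,
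\]
so that $Q_n=Q_*\circ V$. Write
\[
D:=\hat Q-Q_*,\qquad E:=Q_n-Q_*,\qquad m(u):=\min(u,1-u)+1/n .
\]
For $0<\kappa<1$ and $A\ge1$, define
\[
\eps_\kappa:=\sup_{0\le u\le1}\frac{|V(u)-u|}{m(u)^{1-\kappa}},\qquad
\Omega_A:=\big\{nU_1,\ n(1-U_n)\in[1/A,A],\ \ \eps_{2/5}\le An^{-2/5}\big\}.
\]
Constants $c$ and $C$, and those implicit in $\asymp$, depend only on $s,s_0,A$ and $\kappa$, and $n$ is taken sufficiently large in terms of these quantities.

We group the spacings as follows. For each $w=2^{-j}\in[2/n,1/2]$, divide $[w/2,w)$ into $4\lceil(nw)^{1/5}\rceil$ equal cells, and divide its mirror image about $1/2$ in the same way. A cell then contains about $(nw)^{4/5}$ spacings. For a cell $I$, let $u_I$ be its midpoint and $I^+$ the concentric interval of length $3|I|$. Let $\xi_I$ be the oscillation of $V(u)-u$ on the closure of $I$, and put $\zeta_I:=\xi_I+(|I|/n)^{1/2}$. With $\mu_*$ the nonnegative measure $-\{\Psi(q_*)\}''$, define
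\[
M_n:=\sum_I\frac{\zeta_I^2}{|I|},\qquad R_n:=\sum_I\zeta_I\,|I|\,q_*(u_I)^{1+s}\mu_*(I^+).
\]
The term $M_n$ is distribution-free. The curvature of $f_0$ enters only $R_n$, where it telescopes.

\begin{lemma}\label{lem:unif}
The laws of $\eps_\kappa$ and $M_n$, and the probability of $\Omega_A$, do not depend on $f_0$. For $\kappa\ne1/2$, $\eps_\kappa=O_p(n^{-\min(\kappa,1/2)})$. Also, $\lim_{A\to\infty}\liminf_n\PP(\Omega_A)=1$ and $\EE(M_n+R_n)\le Cn^{-4/5}$.
\end{lemma}

We call $\theta$ an \emph{envelope} if $\theta(u)$ is a continuous nonincreasing function of $m(u)$ and
\begin{equation}\label{eq:env}
H/m+|D|+|E|\le m\,q_*\,\theta\quad\text{on }[0,1].
\end{equation}

\begin{theorem}\label{thm:dec}
Let $\theta$ be an envelope and $S_n:=\int_0^1\theta^2$. On $\Omega_A$,
\[
h^2(\hat f_n,f_0)\le C(S_n+M_n+R_n),\qquad \|\hat F_n-F_0\|_\infty\le C\big(\|m\theta\|_\infty+1/n\big).
\]
\end{theorem}

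\section{A weighted Marshall inequality}\label{sec:marshall}

It remains to find a small envelope. We first show that the fitted and true quantile densities agree up to constants, all the way to the extreme observations. A \emph{piece} is a closed interval between consecutive knots.

\begin{lemma}\label{lem:comp}
On $\Omega_A$, $\hat q\asymp q_*$ on $[0,1]$. If $s<s_0$, then in addition $\max\hat q\le C\min\hat q$ on each piece.
\end{lemma}

\begin{theorem}\label{thm:marshall}
Let $0<\kappa<1$. On $\Omega_A$, $C\theta$ is an envelope, where
\begin{enumerate}
\item[(i)] $\theta=\eps_\kappa\,m^{-\kappa}$, if $s<s_0$ or $\kappa<2-r$;
\item[(ii)] $\theta=\eps_\kappa n^\kappa(nm)^{r-2}$, if $0<2-r<\kappa$;
\item[(iii)] $\theta=\eps_\kappa n^\kappa\log(e/m)/\log n$, if $r=2$.
\end{enumerate}
\end{theorem}

In case (i), the fitted quantile function inherits the weighted accuracy of the empirical one. Since $2-r=(1+2s)/(1+s)$, the thresholds $s=-3/8$ and $s=-1/3$ arise when $2-r$ equals $2/5$ and $1/2$, respectively. As in \citet{DRW07} and \citet{KGS18}, the proof works on one piece at a time. The additional difficulty is that a piece may extend from an extreme order statistic to the bulk of the sample.

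\section{Discussion}\label{sec:disc}

We have determined the worst-case Hellinger rate of the univariate R\'enyi divergence estimator for every $s\in(-1,0]$. For heavy tails, the results favor fitting an index below the one that is believed to hold. At the Cauchy density, for example, the estimator with $s=-1/2$ converges only logarithmically, whereas every $s\in[-1,-1/2)$ gives the rate $n^{-2/5}$.

Some questions remain. Our bounds hold in probability, and we make no claim about expected loss. At the Cauchy density with $s=-1/2$, the lower and upper bounds are $(\log n)^{-5/4}$ and $(\log n)^{-1}$. At $s=-1/3$, our argument gives $\|\hat F_n-F_0\|_\infty=O_p(n^{-\kappa})$ for each $\kappa<1/2$, but not the exact order. Finally, the representation through spacings is specific to the line, so the multivariate questions of \citet{HW16} are not addressed.

\appendix

\section{Proofs of Lemmas \ref{lem:rep} and \ref{lem:unif}}

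\begin{proof}[Proof of Lemma \ref{lem:rep}]
Because $\psi$ is decreasing, replacing $g$ by its linear interpolant at the observations does not increase \eqref{eq:crit}. For $s=0$, existence and uniqueness are given by \citet[Theorem 2.1]{DR09}. For $s<0$, the criterion is lower semicontinuous, coercive and strictly convex on the finite-dimensional closed cone of nonnegative convex interpolants, so it has a unique minimizer. If $\hat g$ vanished somewhere, then $\int\hat g^{1/s}=\infty$ because $1/s\le-1$, and adding a small constant would decrease the criterion. Thus $\hat g>0$.

Let $\mathbb F_n$ be the empirical distribution function. Perturbing $\hat g$ by constants gives $\int\hat f_n=1$. Perturbing it by positive multiples of $(x-\cdot)_+$ gives
\[
\int_{-\infty}^x(\mathbb F_n-\hat F_n)\ge0 .
\]
If $x$ is $Z_1$, $Z_n$ or a point at which $\hat g$ changes slope, both signs are allowed and equality holds. The one-sided derivatives at such a minimum give $\mathbb F_n(x-)\le\hat F_n(x)\le\mathbb F_n(x)$. For any compactly supported distribution,
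\[
\int_0^uQ=\sup_x\Big\{ux-\int_{-\infty}^xF\Big\},
\]
and the supremum is attained when $F(x-)\le u\le F(x)$. These facts prove (a).

Since $H$ and $H'$ vanish at both endpoints, two integrations by parts give
$\int G\,d(Q_n-\hat Q)=-\int H\,dG'\ge0$
for concave $G$, with equality for $\hat G:=\Psi(\hat q)$. Convexity of $\Phi$ gives $\Phi(G)\ge\Phi(\hat G)-\hat q\,(G-\hat G)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
The $U_i$ are uniform order statistics. By the exponential representation of spacings \citep{P65}, $(V_i)$ is independent of $(U_1,U_n)$, and we may write $V_i=W_{i-1}/W_{n-1}$. Here $W_i$ is a sum of $i$ independent standard exponential variables, and $W_{n-1}$ is independent of $(V_i)$. For $i<j$,
\[
W_{n-1}\Big(V_j-V_i-\frac{j-i}{n-1}\Big)=\{W_{j-1}-W_{i-1}-(j-i)\}-\frac{j-i}{n-1}\{W_{n-1}-(n-1)\}.
\]
Doob's inequality and independence yield $\EE\xi_I^2\le C(|I|+1/n)/n$ for every interval $I$. Apply this to $[0,w]$ and $[1-w,1]$ and sum over dyadic $w\in[1/(2n),1/2]$. For $\kappa\ne1/2$, we obtain
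\[
\EE\eps_\kappa\le Cn^{-1/2}\sum_ww^{\kappa-1/2}\le Cn^{-\min(\kappa,1/2)}.
\]
The claim about $\Omega_A$ follows, since $nU_1$ and $n(1-U_n)$ have exponential limits.

A cell at scale $w$ has $|I|\asymp w(nw)^{-1/5}\ge c/n$, so $\EE\zeta_I^2\le C|I|/n$. Hence $\EE M_n\le Cn^{-1}\sum_w(nw)^{1/5}\le Cn^{-4/5}$.

For $R_n$, concavity of $q_*^{-1/r_0}$ gives $|(\log q_*)'(u)|\le r_0/\min(u,1-u)$. The intervals $I^+$ with $I\subset[w/2,w)$ lie in $[w/4,5w/4]$ and have bounded overlap. As $\{\Psi(q_*)\}'$ is monotone, its increments telescope:
\[
\sum_{I\subset[w/2,w)}\mu_*(I^+)\le C\sup_{[w/4,5w/4]}|\{\Psi(q_*)\}'|\le Cq_*(w)^{-1-s}/w .
\]
The mirror cells are treated alike. Since $q_*$ depends on the sample only through $(U_1,U_n)$,
\[
\EE R_n\le C\sum_w\{w(nw)^{-1/5}\}^{3/2}n^{-1/2}w^{-1}=Cn^{-1}\sum_w(nw)^{1/5}\le Cn^{-4/5}.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:marshall}}

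We work on $\Omega_A$. The setting is invariant under reflection of the data, which replaces $u$ by $1-u$.

The function $q_*^{-1/r_0}$ extends to a positive concave function on $(-1/(An),1+1/(An))$. Therefore
\begin{equation}\label{eq:doub}
\frac{q_*(u)}{q_*(v)}\le C\Big(\frac{v+1/n}{u+1/n}\Big)^{r_0}\quad(u\le v),\qquad |(\log q_*)'|\le\frac Cm ,
\end{equation}
together with the reflected inequality. In particular, $q_*$ varies by a bounded factor on any interval whose length is at most a constant times the minimum of $m$ on it. The interval between $u$ and $V(u)$ is of this type: either $|V(u)-u|\le m(u)/2$, or both points lie within $C/n$ of the same endpoint. With $d:=\eps_\kappa m^{1-\kappa}$, Lemma \ref{lem:rep}(a) gives
\begin{equation}\label{eq:noise}
|E|\le Cq_*d\ \text{ on }[0,1],\qquad |D|\le Cq_*d\ \text{ at the knots}.
\end{equation}

When studying a piece $[a,b]$, we reflect if necessary so that $\hat q$ is nonincreasing on it. Then, for some $\lambda\in(0,\infty]$,
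\begin{equation}\label{eq:form}
\hat q(u)=\hat q(a)\Big(1+\frac{u-a}\lambda\Big)^{-r}\quad(s>-1),\qquad \hat q(u)=\hat q(a)e^{-(u-a)/\lambda}\quad(s=-1).
\end{equation}
If $s>-1$ and $\lambda<\infty$, put $t(u):=u-a+\lambda$ and $T:=t(b)$. A positive multiple of $t$ majorizes the positive concave function $\hat q^{-1/r}$ on $[0,1]$. Hence $t(0)>0$ and $T\ge b\ge1/n$.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
\emph{Step 1: the lower bound on $\hat q$.} Let $a\le1/2$ be a knot, and let $\delta:=C_1m(a)^{3/5}n^{-2/5}$. Since $m(a+\delta/2)\le(1+C_1)m(a)$, we can choose $C_1$ so large that $V(a+\delta/2)-V(a+)\ge\delta/4$. From $H(a+\delta)\ge H(a)$ and $\hat Q(a)\le Q_n(a+)$,
\[
\int_a^{a+\delta}\{\hat Q-\hat Q(a)\}\ge\int_a^{a+\delta}\{Q_n-Q_n(a+)\}\ge c\delta^2q_*(a).
\]
The function $\log\hat q$ is convex because $s\ge-1$. Thus $\max\{\hat q(a),\hat q(a+\delta)\}\ge c_1q_*(a)$ for some $c_1>0$.

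If $\hat q(a)<c_1q_*(a)/2$, log-convexity and $\delta\le C_1n^{-2/5}$ force $\hat q\ge c_1q_*(a)\exp(cn^{2/5})$ on $[3/4,1]$. This is impossible for large $n$, since $\int\hat q=\int q_*\le Cn^{r_0}q_*(a)$. By reflection, $\hat q\ge cq_*$ at all knots. On each piece, $\Psi(\hat q)$ is affine and $\Psi(cq_*)$ is concave, so
\begin{equation}\label{eq:low}
q_*\le C\hat q\quad\text{on }[0,1].
\end{equation}
If $s=s_0$ and $\lambda<\infty$, then \eqref{eq:doub}, \eqref{eq:low} and $T\ge b\ge1/n$ also give
\begin{equation}\label{eq:tbound}
q_*(u)\le C\hat q(u)\Big(\frac{t(u)}{u+1/n}\Big)^r,\qquad u\in[a,b].
\end{equation}

\emph{Step 2: the upper bound on long pieces.} Call an interval $[a,b]$ between two knots \emph{long} if $b-a\ge m(u)/9$ for some $u\in[a,b]$. Then $m(a),m(b)\le10(b-a)$. By \eqref{eq:noise} with $\kappa=2/5$, we have $|D|\le Cmq_*$ at $a$ and $b$, and therefore
\begin{equation}\label{eq:long}
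\int_a^b\hat q=\int_a^bq_*+D(b)-D(a)\le C\int_a^bq_* .
\end{equation}
Let $[a,b]$ be a long piece and $\lambda':=\min(\lambda,b-a)$. We claim that, for some constant $K$, there is a point $y$ such that
\begin{equation}\label{eq:y}
\lambda'/K\le y-a\le K\lambda',\qquad b-y\ge\lambda'/K,\qquad q_*(y)\ge c\hat q(a).
\end{equation}
Suppose first that $s<0$. By \eqref{eq:form}, $\int_a^b\hat q\asymp\lambda'\hat q(a)$, and the points violating the first two conditions contribute a fraction of this integral that tends to zero as $K\to\infty$. The claim then follows from \eqref{eq:low} and \eqref{eq:long}. The same argument applies when $s=0$ and $(b-a)/\lambda$ is bounded.

It remains to consider $s=0$ and $T>K\lambda$, for a large constant $K$. Write $\hat q=\sigma/t$, and regard $\varphi:=1-q_*/\hat q\in[-C,1]$ as a function of $t\in[\lambda,T]$. It is quasi-concave, because $1/q_*$ is concave and $1/\hat q$ is affine. By \eqref{eq:tbound}, $q_*(u)\le C\sigma/(u+1/n)$, so the bounds in \eqref{eq:noise} with $\kappa=2/5$ are at most $C\sigma(1+nu)^{-2/5}$. We have $D'=\sigma\varphi/t$, $\int_a^bD=\int_a^bE$ and $T\asymp b$. Integration by parts now gives
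\begin{equation}\label{eq:mom}
\Big|\int_\lambda^T\frac\varphi t\,dt\Big|\le C,\qquad \Big|\int_\lambda^T\varphi\,dt\Big|\le C\lambda+CT(nT)^{-2/5}.
\end{equation}
If $\varphi\le1/2$ somewhere in $[2\lambda,K\lambda/2]$, then \eqref{eq:y} holds. Suppose not. Let $t_*$ be the first zero of $\varphi$ after $2\lambda$, with $t_*:=T$ if there is none. Then $\int_\lambda^{t_*}\varphi/t\ge\frac12\log(K/4)-C$.

If $T\le2t_*$, then $\int_{t_*}^T\varphi/t\ge-C$. Otherwise $-\varphi$ is nonnegative and nondecreasing on $[t_*,T]$, and $t_*\ge c/n$ because $q_*\le C\sigma n$ and $\varphi(t_*)=0$. Chebyshev's integral inequality and \eqref{eq:mom} give
\[
\int_{t_*}^T\frac{-\varphi}t\,dt\le\frac{\log(T/t_*)}{T-t_*}\int_{t_*}^T(-\varphi)\,dt\le C\log(T/t_*)\Big\{\frac{t_*}T+(nT)^{-2/5}\Big\}\le C .
\]
These constants do not depend on $K$, so a large $K$ contradicts the first bound in \eqref{eq:mom}. This proves \eqref{eq:y}.

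By \eqref{eq:y} and concavity of $q_*^{-1/r_0}$,
\[
q_*(u)\ge q_*(y)\Big\{\max\Big(\frac{u-a}{y-a},\frac{b-u}{b-y}\Big)\Big\}^{-r_0}\ge c\hat q(a)\Big(1+\frac{u-a}\lambda\Big)^{-r_0},\qquad u\in[a,b].
\]
As $s\le s_0$, comparison with \eqref{eq:form} gives $q_*\ge c\hat q$ on $[a,b]$. If $s<s_0$, the same display and \eqref{eq:low} force $b-a\le C\lambda$, so $\hat q(a)\le C\hat q(b)$.

\emph{Step 3: the upper bound everywhere.} The first and last pieces are long, so $\hat q\le Cq_*$ at $0$ and $1$. Fix $w$ and consider $[w,w+m(w)/2]$. Either this interval contains $1$, or both of its outer thirds contain knots, or one of them lies in a long piece. By Step 2 or \eqref{eq:long}, it contains a point at which $\hat q\le Cq_*(w)$. The same holds to the left of $w$, and convexity gives $\hat q(w)\le Cq_*(w)$. Finally, on a piece that is not long, $q_*$ and hence $\hat q$ vary by a bounded factor.
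\end{proof}

For the remaining proofs, put $\gamma:=\Psi(q_*)-\Psi(\hat q)$, which is concave on each piece. By Lemma \ref{lem:comp} and the mean value theorem,
\begin{equation}\label{eq:omega}
D'=\hat q-q_*=\omega\gamma,\qquad\text{where }\omega\asymp\hat q^{\,2+s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:marshall}]
In each case $d\le Cm\theta$, so the bound on $E$ follows from \eqref{eq:noise}. Fix a piece $[a,b]$ and $w\in(a,b)$, and write $q:=\hat q$. Call the piece \emph{steep} if $s=s_0$, $\lambda<\infty$ and $T>2\lambda$, and \emph{flat} otherwise. On a flat piece, $q$ varies by a bounded factor. On a steep piece, $T\le2$, $\omega$ is comparable to a multiple of $t^{-r-1}$, and \eqref{eq:tbound} and Lemma \ref{lem:comp} give
\begin{equation}\label{eq:tm}
t(u)\ge c(u+1/n)\ge cm(u),\qquad\text{so that }\lambda\ge c/n .
\end{equation}

\emph{Step 1: a test function.} Let $Y$ be a random variable on $[a,b]$ with density proportional to $\omega$; in this step and the next, probabilities refer to $Y$. Let $\phi$ be $(w-\cdot)_+$ minus its projection in $L_2(\omega)$ onto the affine functions. Then $\phi$ is convex and has sign pattern $+,-,+$. Its slopes are $-(1-\tau)$ on $(a,w)$ and $\tau$ on $(w,b)$, for some $\tau\in(0,1)$.

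Subtracting from $\gamma$ its affine interpolant at the two zeros of $\phi$ shows that $\int_a^b\phi\gamma\omega\le0$. Since $H(a)=H(b)=0$ and $H'=D-E$,
\[
H(w)=-\int_a^b\phi'H'\le\phi(a)|D(a)|+\phi(b)|D(b)|+\int_a^b|\phi'E| .
\]
Here $\phi(b)\le\tau(b-w)$. From $\EE\phi(Y)=0$ and $\PP(Y>y)\le Cq(y)/q(a)$, we also have
\[
\phi(a)\le(1-\tau)\int_a^w\PP(Y>y)\,dy\le C\,\frac{1-\tau}{q(a)}\int_a^wq .
\]
As $q$ is nonincreasing and $d$ is nonnegative and concave, $d(a)\int_a^wq\le4\int_a^wqd$ and $(b-w)q(b)d(b)\le2\int_w^bqd$. By \eqref{eq:noise},
\begin{equation}\label{eq:B}
H(w)\le C(B_1+B_2),\qquad B_1:=(1-\tau)\int_a^wqd,\qquad B_2:=\tau\int_w^bqd .
\end{equation}

\emph{Step 2: bounds on $\tau$.} Let
\[
k(y):=\operatorname{Cov}\{I(Y>y),Y\}=\PP(Y\le y)\,\PP(Y>y)\,\{\EE(Y\mid Y>y)-\EE(Y\mid Y\le y)\}.
\]
Because $0=\operatorname{Cov}\{\phi(Y),Y\}=\int\phi'k$, we have $\tau=\int_a^wk/\int_a^bk$. Put $L(y):=\log\{eT/t(y)\}$ if the piece is steep and $r=1$, and $L:=1$ otherwise. On a steep piece, integration of $t^{-r-1}$ shows that the three factors in $k(y)$ are comparable to
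\[
\frac{y-a}{t(y)},\qquad \frac{q(y)}{q(a)}\,\frac{b-y}{b-a},\qquad t(y)L(y).
\]
On a flat piece, they are comparable to $(y-a)/(b-a)$, $(b-y)/(b-a)$ and $b-a$. In both cases, up to a factor not depending on $y$,
\begin{equation}\label{eq:k}
k(y)\asymp q(y)L(y)(y-a)(b-y).
\end{equation}
Since $qL$ is nonincreasing and $L\ge1$, it follows that
\begin{equation}\label{eq:tau}
1-\tau\le C\Big(\frac{b-w}{b-a}\Big)^2,\qquad \tau\le C\,\frac{\int_a^wq(y)L(y)(y-a)\,dy}{\int_a^bq(y)(y-a)\,dy}.
\end{equation}

\emph{Step 3: the bound on $H$.} Write $m_w:=m(w)$. We prove that
\begin{equation}\label{eq:H}
H(w)\le C\min(m_w,b-a)\,m_w\,q(w)\theta(w).
\end{equation}
This is immediate from \eqref{eq:B} if $b-a\le m_w/2$. It therefore suffices to bound $B_1$ and $B_2$ by $Cm_w^2q(w)\theta(w)$. We use the inequalities
\[
d(y)\le d(w)(1+|y-w|/m_w),\qquad \min(w-a,b-w)\le m_w .
\]

Consider $B_1$. If the piece is flat or $t(w)\le2\lambda$, then $q\le Cq(w)$ on $[a,w]$ and
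\[
B_1\le C(1-\tau)q(w)d(w)(w-a)\{1+(w-a)/m_w\}\le Cm_wq(w)d(w),
\]
where \eqref{eq:tau} is used when $w-a>m_w$. Otherwise $t(w)\asymp w-a\asymp w+1/n$, and \eqref{eq:tm} and \eqref{eq:tau} give
\[
\int_a^wqd\le C\eps_\kappa\,q(w)t(w)^r\int_\lambda^{t(w)}x^{1-\kappa-r}\,dx,\qquad 1-\tau\le C\frac{m_w^2}{t(w)^2}.
\]
Since $\lambda\ge c/n$ and $t(w)\ge cm_w$, this is the required bound in cases (i) and (ii).

In case (iii), \eqref{eq:k} gives the sharper estimate
\[
1-\tau\le C\,\frac{\int_w^b(b-y)/t(y)\,dy}{T\log(T/\lambda)}\le C\,\frac{m_w^2}{t(w)^2}\cdot\frac{\log\{eT/t(w)\}}{\log(T/\lambda)} .
\]
As $\log(enT)\le C(n\lambda)^\kappa\log(T/\lambda)$, we obtain
\[
B_1\le Cm_w^2q(w)\,\eps_\kappa n^\kappa\,\frac{\log\{eT/t(w)\}}{\log(enT)} .
\]
The last ratio is at most $C\log(e/m_w)/\log n$. This is clear if $T\ge n^{-1/2}$. If $T<n^{-1/2}$, the ratio is bounded and $m_w\le Cn^{-1/2}$.

Now consider $B_2$. If $b-w\le m_w$, then $B_2\le2m_wq(w)d(w)$. Otherwise $w<1/2$ and $q\asymp q(w)$ on $[w,w+m_w]$, so
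\[
\int_w^bqd\le\frac{d(w)}{m_w}\int_w^bq(y)(m_w+y-w)\,dy\le C\,\frac{d(w)}{m_w}\int_a^bq(y)(y-a)\,dy .
\]
Let $N$ be the numerator in the bound for $\tau$ in \eqref{eq:tau}. Then $B_2\le CNd(w)/m_w$. For $y\in[a,w]$, we have $y-a\le m(y)$, and on a steep piece $t(w)/t(y)\le Cm_w/m(y)$ by \eqref{eq:doub} and Lemma \ref{lem:comp}. Hence
\[
N\le Cm_w^2q(w)\times\begin{cases}1,&\text{if the piece is flat or }1<r<2,\\ \log(enm_w),&\text{if it is steep and }r=2,\\ L(w),&\text{if it is steep and }r=1.\end{cases}
\]
The first case gives the required bound. So does the second, because $(nm)^{-\kappa}\log(enm)\le C\log(e/m)/\log n$, and so does the third if $T\le2t(w)$. If $r=1$ and $T>2t(w)$, write $q=\sigma/t$. Then $\int_a^bq(y)(y-a)\,dy\ge c\sigma T$ and $\int_w^bqd\le C\sigma\eps_\kappa T^{1-\kappa}$, so
\[
B_2\le Cm_w^2q(w)\,\eps_\kappa T^{-\kappa}\log\{eT/t(w)\}\le Cm_w^2q(w)\,\eps_\kappa m_w^{-\kappa}.
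\]
This proves \eqref{eq:H}.

\emph{Step 4: the bound on $D$.} Let $J:=[a,b]\cap[w-m_w/2,w+m_w/2]$ and $\Delta:=m_wq(w)\theta(w)$. The functions $m,q,\theta$ and $\omega$ vary by bounded factors on $J$. By \eqref{eq:noise} and \eqref{eq:H}, $|\int_{J'}D|\le C|J|\Delta$ for every subinterval $J'\subset J$.

Suppose that $\gamma_0:=\max_J\gamma>0$. Move from a maximizer toward the farther endpoint of $J$. By concavity, either $\gamma\ge\gamma_0/2$ up to distance $|J|/8$, or $\gamma\le-\gamma_0/2$ between distances $3|J|/8$ and $|J|/2$. On the resulting interval, the integrals of $D$ over the two halves differ by at least $c\,\omega(w)\gamma_0|J|^2$, by \eqref{eq:omega}. Consequently,
\[
D'\le C\Delta/|J|\quad\text{on }J,
\]
and this also holds if $\gamma_0\le0$. On each side of $w$, the interval $J$ contains either a knot or an interval of length $m_w/2$, and hence a point at which $|D|\le C\Delta$. The bound on $D'$ then gives $|D(w)|\le C\Delta$.
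\end{proof}

\section{Proofs of Theorems \ref{thm:dec}, \ref{thm:upper} and \ref{thm:adapt}}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Let $z:=\hat q/q_*-1$. By \eqref{eq:omega}, $|z|\asymp q_*^{1+s}|\gamma|$. There is a smooth weight $\chi$ with
\[
\chi\asymp q_*^s,\qquad |\chi'|\le C\chi/m,\qquad |\chi''|\le C\chi/m^2 .
\]
Indeed, by \eqref{eq:doub}, $s\log q_*$ is Lipschitz in the variable $\log\{(u+1/n)/(1-u+1/n)\}$, and we may extend it, mollify at unit scale and exponentiate. Then
\begin{equation}\label{eq:basic}
c\|z\|_2^2\le\int\chi\gamma\,dD=\int\chi\gamma\,dH'+\int\chi\gamma\,dE .
\end{equation}
Since $H\ge0$ vanishes at the knots and $\gamma$ is concave between them, $\int\chi H\,d\gamma'\le0$. Integration by parts and \eqref{eq:env} give
\begin{equation}\label{eq:first}
\int\chi\gamma\,dH'=\int\chi H\,d\gamma'-\int\gamma(2\chi'H'+\chi''H)\le C\int|z|\theta\le C\|z\|_2S_n^{1/2}.
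\end{equation}

We split the second term in \eqref{eq:basic} over the cells, each taken closed on the left. On a cell $I$ at scale $w$, we have $|V(u)-u|\le Cw(nw)^{-2/5}\le C|I|$. By \eqref{eq:doub},
\[
\big|E(u)-q_*(u_I)\{V(u)-u\}\big|\le Cq_*(u_I)|I|(nw)^{-2/5}\le Cq_*(u_I)(|I|/n)^{1/2}.
\]
Thus the oscillation of $E$ on the closure of $I$ is at most $Cq_*(u_I)\zeta_I$.

Every convex function $g$ on $I^+$ satisfies $\sup_I|g|+|I|\sup_I|g'|\le C|I|^{-1}\int_{I^+}|g|$; see \citet[Section 6.3]{EG92}. Apply this to $l-\Psi(\hat q)$, where $l$ is a tangent to $\Psi(q_*)$ at $u_I$. The derivative of $\Psi(q_*)-l$ is bounded by $\mu_*(I^+)$ on $I^+$, so
\[
\sup_I|\gamma|+|I|\sup_I|\gamma'|\le C\Big\{|I|^{-1}\int_{I^+}|\gamma|+|I|\mu_*(I^+)\Big\}.
\]
Integrating by parts on $I$, we obtain
\[
\Big|\int_I\chi\gamma\,dE\Big|\le C\zeta_I\Big\{|I|^{-1}\int_{I^+}|z|+|I|\,q_*(u_I)^{1+s}\mu_*(I^+)\Big\}.
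\]
The two end intervals not covered by cells have length less than $2/n$. There $|\chi\gamma|\le C/q_*$, and $Q_n$ and $Q_*$ increase by at most $Cq_*/n$, so these intervals contribute at most $C/n\le CM_n$. The $I^+$ have bounded overlap, and the Cauchy--Schwarz inequality gives
\[
\int\chi\gamma\,dE\le C\big(\|z\|_2M_n^{1/2}+M_n+R_n\big).
\]
Together with \eqref{eq:basic} and \eqref{eq:first}, this proves $\|z\|_2^2\le C(S_n+M_n+R_n)$.

To return to the original scale, let $\Gamma:=F_*\circ\hat Q$, an increasing bijection of $[0,1]$. Then
\[
2h^2(\hat f_n,f_*)=\int_0^1\big(1-\sqrt{\Gamma'}\big)^2,\qquad \|\hat F_n-F_*\|_\infty=\sup_u|\Gamma(u)-u|,\qquad D(u)=\int_u^{\Gamma(u)}q_* .
\]
Fix a small constant $c_0$. If $\theta(1/2)>c_0$, both assertions are trivial. Otherwise let $u_0$ be the smallest $u\ge0$ with $\theta(u)\le c_0$. On $[u_0,1-u_0]$, \eqref{eq:env} and \eqref{eq:doub} imply $|\Gamma(u)-u|\le Cm\theta\le m/2$. Since $\Gamma'=(1+z)q_*/(q_*\circ\Gamma)$, they also imply $|\Gamma'-1|\le C(|z|+\theta)$ there.

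If $u_0>0$, then $\theta(u_0)=c_0$, and the contribution of $[0,u_0]$ to either loss is at most
\[
u_0+\Gamma(u_0)\le Cm(u_0)\le C\min\big(S_n+1/n,\ \|m\theta\|_\infty\big).
\]
The same holds for $[1-u_0,1]$. Finally, $h^2(f_*,f_0)$ and $\|F_*-F_0\|_\infty$ are at most $U_1+1-U_n\le2A/n$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:upper} and \ref{thm:adapt}]
Combine Lemma \ref{lem:unif} with Theorems \ref{thm:dec} and \ref{thm:marshall}. None of the constants depends on $f_0$.

For the Hellinger bounds, take $\kappa=2/5$ if $s<s_0$ or $s>-3/8$. Case (i) gives $S_n=O_p(n^{-4/5})$. Otherwise take $\kappa=9/20$. For $-1/2<s\le-3/8$, case (ii) gives $S_n=O_p(n^{2(r-2)})=O_p(\rho_n^2)$. For $s=-1/2$, case (iii) gives $S_n=O_p\{(\log n)^{-2}\}$.

For the distribution function, if $s<s_0$ or $s>-1/3$, case (i) applies with some $\kappa>1/2$, and $\|m\theta\|_\infty\le\eps_\kappa=O_p(n^{-1/2})$. If $-1/2\le s<-1/3$, take $\kappa\in(2-r,1/2)$. Cases (ii) and (iii) then give $\|m\theta\|_\infty=O_p(\rho_n)$.
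\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Here $s_0=s$ and $r>3/2$. After an affine transformation, the quantile density of $f_0$ is $q_0(u)=u^{-r}$ in (i) and $q_0(u)=\pi^2/\sin^2(\pi u)$ in (ii). In both cases,
\begin{equation}\label{eq:q0}
u^{-r}\le q_0(u)\le C\min(u,1-u)^{-r},\qquad \rho_n\int_{1/n}^1u^{1-r}\,du\le Cn^{r-2}.
\end{equation}
Choose $\kappa$ with $\max(2/5,2-r)<\kappa<1/2$. Fix $A$ so that $\{\eps_\kappa\le An^{-\kappa},\ nV_2\ge1/A\}$ has probability at least $1/2$ for large $n$. Intersect this event with
\[
\{x/2\le nU_1\le x,\ \ 1\le n(1-U_n)\le2\},
\]
where $x>0$ is a small constant to be chosen. By independence, the probability of the intersection is bounded away from zero. We work on this event. Until $x$ is fixed, the constants do not depend on it. Note that $|U_i-i/n|\le Ci^{1-\kappa}/n$ and $U_i\asymp i/n$ for $i\ge2$.

Let $[0,b]$ be the first piece, and write $\hat Q(b)=Z_j$, so that $j\ge2$ and $(j-1)/n\le b\le j/n$. Since $H(b)=0$,
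\[
\int_0^bu\,\hat q(u)\,du=\sum_{i<j}\frac in(Z_{i+1}-Z_i)\ge\sum_{i<j}\frac in\int_{U_i}^{U_{i+1}}u^{-r}\,du .
\]
For small $x$, the term $i=1$ is at least $cx^{1-r}n^{r-2}$. In the other terms, $|i/n-u|\le Cu(nu)^{-\kappa}$. As $\kappa>2-r$, replacing $i/n$ by $u$ changes their sum by at most $Cn^{r-2}$. The same bound applies when the limits $U_2,U_j$ are replaced by $1/n,b$. Thus
\begin{equation}\label{eq:big}
\int_0^bu\,\hat q(u)\,du\ge\int_{1/n}^bu^{1-r}\,du+n^{r-2}(cx^{1-r}-C).
\end{equation}

By \eqref{eq:q0}, $\int_0^b\hat q\le Z_n-Z_1\le C(x/n)^{1-r}$. Hence, for a sufficiently small constant $c_2$, the function
\[
\tilde q(u):=(1+\rho_n)(u+c_2x/n)^{-r}
\]
satisfies $\int_0^b\tilde q\ge\int_0^b\hat q$. Let $\beta$ be the slope of $\hat q^{-1/r}$ on $[0,b]$, and suppose that $\beta\ge(1+\rho_n)^{-1/r}$. Then $\hat q^{-1/r}-\tilde q^{-1/r}$ is nondecreasing there, so $(u-u_*)(\hat q-\tilde q)\le0$ on $[0,b]$ for some $u_*\in[0,b]$. Using \eqref{eq:q0}, we obtain
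\[
\int_0^bu\,\hat q(u)\,du\le\int_0^bu\,\tilde q(u)\,du\le\int_{1/n}^bu^{1-r}\,du+Cn^{r-2}\Big\{1+\int_0^1\frac{v\,dv}{(v+c_2x)^r}\Big\}.
\]
The expression in braces is $o(x^{1-r})$ as $x\downarrow0$. We may therefore fix $x$ so that this contradicts \eqref{eq:big}, and conclude that $\beta<(1+\rho_n)^{-1/r}$.

Our event is now contained in $\Omega_{A'}$ for some $A'$, so Lemma \ref{lem:comp} gives $\hat q(0)^{-1/r}\le C/n$. By concavity, $\hat q(u)^{-1/r}\le C/n+\beta u$ on all of $[0,1]$. Since $n^{-1/2}=o(\rho_n)$,
\[
\hat q(u)\ge(1+\rho_n/2)\,u^{-r}\qquad\text{for }u\ge n^{-1/2}.
\]
Take $w:=1/2$ in (i). In (ii), where $q_0(u)=u^{-2}\{1+O(u^2)\}$, take $w:=c\rho_n^{1/2}$ with $c$ small. In both cases, $\hat q\ge(1+\rho_n/4)q_0$ on $[w/2,w]$. Hence $|\hat Q(u)-F_0^{-1}(u)|\ge c\rho_nwq_0(w)$ at $u=w/2$ or at $u=w$. At that point,
\[
\|\hat F_n-F_0\|_\infty\ge|F_0(\hat Q(u))-u|\ge c\rho_nw,\qquad
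\sqrt2\,h(\hat f_n,f_0)\ge\Big|\sqrt{F_0(\hat Q(u))}-\sqrt u\Big|\ge c\rho_n\sqrt w .
\]
This proves (i) and (ii).
\end{proof}

\end{document}
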